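\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Regular Black Hole Formation Beyond Mass Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite towers of Quasi-topological corrections are known to produce regular black holes from the collapse of shells and dust balls. Whether regularity survives mass inflation at the inner horizon has remained open. We solve this problem in spherical symmetry, with full backreaction, for crossing null dust and for a massless scalar field whose ingoing amplitude decays as $v^{-p}$ on the event horizon. We prove that the mass grows linearly in $v$, at an explicit rate that does not depend on the radiation, and that the metric approaches de Sitter space at the Cauchy horizon. If the tower reaches its limiting curvature as the inverse $N$-th power of the density, tidal forces stay bounded if and only if $N\geq 2p-1$, so the Hayward model develops a singularity. If it does so exponentially, the metric extends smoothly. For these towers we follow the collapse of radiation from a horizonless state. It forms a black hole whose spacetime has a smooth extension, future complete for all causal geodesics, in which the interior opens into a de Sitter universe.
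\end{abstract}
\maketitle

{\bf Introduction}. In General Relativity (GR), a collapse that produces a trapped surface leads to geodesic incompleteness \cite{Penrose}. A theory that claims to cure this must do two things. It must form nonsingular black holes dynamically, and they must stay nonsingular in the presence of the radiation that accompanies a real collapse.

The first requirement has been met in Quasi-topological (QT) gravity. In $D\geq5$ dimensions, an infinite tower of curvature corrections makes the spherical vacuum solution regular \cite{BCH}. Bueno, Cano, Hennigar and Murcia \cite{BCHM,BCHMlong} showed that a thin shell collapses to one of these black holes, bounces, and leaves through a white hole, producing a geodesically complete spacetime. Formation has since been established for dust balls \cite{OS}, in four-dimensional non-polynomial theories \cite{4D}, and for purely ingoing radiation \cite{Vaidya}. None of these solutions has ingoing and outgoing radiation crossing near the Cauchy horizon. In GR such a crossflow, fed by the power-law tail of the collapse \cite{Price}, makes the mass grow exponentially and turns the Cauchy horizon into a singularity \cite{PI,Ori,Dafermos}.

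The second requirement has so far been examined with null shells, with conflicting results. Frolov and Zelnikov \cite{FZ} found that two colliding shells inflate the mass only if they meet extremely close to the inner horizon. In the Ori model, the mass parameter of the Hayward metric is instead driven to negative values and the curvature diverges \cite{OriRBH,Borissova}. Di Filippo, Kubiz\v{n}\'ak and Srinivasan \cite{DKS} showed that distributional null shells do not exist in the regular QT models they analyzed, and concluded that the problem is open. A hint of its solution appears in \cite{Singular}. There it was found that sufficiently singular \emph{static} matter can source a regular geometry, and it was suggested that this may bear on mass inflation.

In this letter we solve the nonlinear field equations with smooth crossing fluxes. Theorems 1 and 2 give the late-time interior and identify the towers for which it is regular. Theorem 3 extends the formation and future completeness result of \cite{BCHM} to a collapse in which mass inflation takes place. The null dust model is that of Poisson and Israel \cite{PI}. Posing data on the event horizon and treating the redshift and blueshift regions separately is the strategy of Dafermos \cite{Dafermos}. The estimates are proved in the appendices.

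{\bf Quasi-topological gravities}. We use the Lagrangian $R+\sum_{n\geq2}\alpha_n\mathcal Z_n$ of \cite{BCHM}. For a metric $\gamma_{\mu\nu}\dd x^\mu\dd x^\nu+r^2\dd\Omega^2_{D-2}$, let $f=\nabla_\mu r\nabla^\mu r$ and $\psi=(1-f)/r^2$. The field equations are \cite{BCHM,BCHMlong}
\begin{multline}\label{eom}
\frac{2h'}{r}\left(\gamma_{\mu\nu}\Box r-\nabla_\mu\nabla_\nu r\right)-\left[(D-1)h-2\psi h'\right]\gamma_{\mu\nu}\\
=\frac{16\pi G_{\rm N}}{D-2}T_{\mu\nu}\,,
\end{multline}
where $h(\psi)=\psi+\sum_{n\geq2}c_n\psi^n$ and $c_n=\alpha_n(D-2n)/(D-2)$. The angular equations follow from the Bianchi identity.\footnote{Our proofs use only (\ref{eom}), so they also apply to the $D=4$ theories of \cite{4D}, which have equations of this form.} We assume that $c_n\geq0$, that the series has radius of convergence $1/\alpha<\infty$, and that $h\to\infty$ as $\psi\to1/\alpha$. The inverse $H=h^{-1}$ is then increasing and concave on $[0,\infty)$, and $0\leq sH'(s)\leq H(s)<1/\alpha$.

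The quasi-local mass is $m=r^{D-1}h(\psi)$. In vacuum it is constant and proportional to the ADM mass. Writing $s=m/r^{D-1}$ for the mean density, we regard $f$ as a function of $(m,r)$ and define
\begin{equation}\label{fkmu}
\begin{gathered}
f=1-r^2H(s)\,,\qquad k=-\tfrac12\partial_rf\,,\\
\mu=-\partial_mf=r^{3-D}H'(s)>0\,.
\end{gathered}
\end{equation}
Note that $|k|\leq Cr$ and $\mu\leq r^2/(\alpha m)$.

A sphere is trapped, $f<0$, exactly when $r>\sqrt\alpha$ and $m>r^{D-1}h(r^{-2})$. The last expression is strictly convex in $\ln r$ and diverges at both ends, so it has a single minimum $m_{\rm cr}$, at some $r=r_c$. Differentiating it shows that $k$ has the sign of $\psi-r_c^{-2}$. For $0<m<m_{\rm cr}$ the vacuum solution is a horizonless soliton. For $m>m_{\rm cr}$ it has two simple horizons $r_-<r_c<r_+$, with surface gravities $\kappa_\pm=\mp k(m,r_\pm)>0$.

Two classes of towers will be important. We write $X\asymp Y$ when $X/Y$ lies between positive constants.
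\begin{itemize}
\item[(P)] $H'\asymp s^{-N-1}$ and $-H''\asymp s^{-N-2}$ at large $s$, with $N>0$. An example is $H=s/(1+\alpha^Ns^N)^{1/N}$ for integer $N$. The Hayward model of \cite{BCHM} has $N=1$.
\item[(E)] $H-1/\alpha$ and each of its derivatives are $O(e^{-cs})$ for some $c>0$. An example is $c_n=\alpha^{n-1}/n$, for which $H=(1-e^{-\alpha s})/\alpha$.
\end{itemize}
For even $D$ the coefficient $c_{D/2}$ vanishes. Deleting that term from these examples does not change their class.

{\bf Double-null equations}. Take
\begin{equation}
\dd s^2=-e^{\sigma}\dd u\,\dd v+r^2\dd\Omega^2_{D-2}\,,
\end{equation}
and set $\nu=-r_u$ and $\lambda=-r_v$, where subscripts $u,v$ denote derivatives. Then $f=-4\nu\lambda e^{-\sigma}$. The matter has $T_{uv}=0$ and
\begin{equation}
(T_{uu},T_{vv})=\frac{D-2}{8\pi G_{\rm N}r^{D-2}}\,(a^2,b^2)\,,
\end{equation}
and it obeys
\begin{equation}\label{matter}
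a_v=\chi\nu b/r\,,\qquad b_u=\chi\lambda a/r\,.
\end{equation}
For $\chi=0$ this is a pair of null dust streams. For $\chi=(D-2)/2$ it is the wave equation of a massless scalar $\phi$, with $(a,b)\propto r^\chi(\phi_u,\phi_v)$. The equations (\ref{eom}) become $r_{uv}=ke^\sigma/2$ and
\begin{equation}\label{ray}
\lambda_v-\sigma_v\lambda=\mu b^2\,,\qquad \nu_u-\sigma_u\nu=\mu a^2\,.
\end{equation}
The first of these shows that an outgoing ray, once trapped, stays trapped.

We will always have $\nu>0$. Define $\delta$ and $z$ by $e^\sigma=2\nu e^\delta$ and $a=\nu z$. Both are invariant under relabelings of $u$. Then $\lambda=-e^\delta f/2$, and the equations are equivalent to
\begin{equation}\label{sys}
\begin{aligned}
r_v&=\tfrac12e^\delta f\,, & r_u&=-\nu\,,\\
m_v&=2b^2e^{-\delta}\,, & m_u&=-\nu z^2f\,,\\
\nu_v&=-ke^\delta\nu\,, & \delta_u&=-\mu\nu z^2\,,\\
z_v&=ke^\delta z+\chi b/r\,,\quad & b_u&=\chi\lambda\nu z/r\,.
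\end{aligned}
\end{equation}
In coordinates $(v,r)$ the metric reads
\begin{equation}\label{EF}
\dd s^2=-e^{2\delta}f\,\dd v^2+2e^\delta\dd v\,\dd r+r^2\dd\Omega^2_{D-2}\,.
\end{equation}
Computing $\sigma_{uv}=(\nu_v/\nu)_u+(\delta_u)_v$ from (\ref{sys}), and using $2\partial_mk=\partial_r\mu$, we find
\begin{equation}\label{suv}
\sigma_{uv}=\tfrac12e^\sigma\partial_rk-4a^2b^2e^{-\sigma}\partial_m\mu-2\chi\mu ab/r\,.
\end{equation}
The middle term is absent in GR.

{\bf Linear mass inflation}. We prescribe smooth data satisfying (\ref{sys}), with $r,m,\nu>0$, on the event horizon $\cH=\{u=0,\ v\geq v_0\}$ and on an ingoing cone $\{v=v_0,\ 0\leq u<u_0\}$. We normalize $v$ by $\delta=0$ on $\cH$. The free functions are $b$ on $\cH$ and $z$ on the cone, and neither has to be small. We assume:
\begin{itemize}
\item[(i)] Along $\cH$, $m\to m_\infty>m_{\rm cr}$, $r\to r_+$, and $v^pb\to b_0>0$ for some $p>1$.
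\item[(ii)] In the case of dust, $a$ does not vanish identically on any interval $(0,u)$.
\end{itemize}
The scalar field needs no condition like (ii), because backscattering supplies the outflux. Here and below, $r_\pm$, $\kappa_\pm$ and $\mu_-=\mu(m_\infty,r_-)$ refer to the mass $m_\infty$. Define
\begin{equation}\label{Gamma}
\Gamma=\frac{\kappa_-}{\mu_-}\left(\frac{r_-^2}{\alpha}-1\right),\quad b_1=b_0\cosh\!\left(\chi\ln\frac{r_+}{r_-}\right).
\end{equation}

\emph{Theorem 1. Under (i) and (ii), the solution is smooth for all $0\leq u<u_0$ and $v\geq v_0$. As $v\to\infty$, locally uniformly in $0<u<u_0$,}
\begin{equation}\label{main}
m_v\to\Gamma\,,\qquad v^pb\to b_1\,,\qquad v^{2p}e^\delta\to 2b_1^2/\Gamma\,.
\end{equation}
\emph{Moreover $r$, $\nu$ and $z$ have finite limits, the first two positive. The limiting radius decreases strictly with $u$ and tends to $r_-$ as $u\to0$.}

The proof is in appendices \ref{A}--\ref{C}, and its mechanism is simple. Before the mass inflates, $\sigma_v\approx-\kappa_-$, so (\ref{ray}) drives $\lambda$ to $\mu_-b^2/\kappa_-$. Deeper inside, $\lambda$ keeps approximately this value. The exact relation $m_v=|f|b^2/\lambda$ then gives $m_v\approx\kappa_-|f|/\mu_-$. In GR $|f|$ is linear in $m$, and the growth is exponential. Here $|f|$ saturates at $r_-^2/\alpha-1$, and $m\sim\Gamma v$.

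The rate does not depend on the type, amplitude or decay exponent of the radiation. For $c_n=\alpha^{n-1}/n$ it is $\Gamma=\kappa_-r_-^{D-1}/\alpha$. In contrast with the Ori model, $m$ stays positive and is finite at every finite $v$.

{\bf The Cauchy horizon}. By (\ref{main}), $\int e^\sigma\dd v$ converges, so outgoing rays reach $v=\infty$ at finite affine parameter. Fix a ray $u_*\in(0,u_0)$ and define
\begin{equation}\label{V}
V=-\int_v^\infty e^{\delta(u_*,v')}\dd v'\,,\qquad\tilde\delta=\delta-\delta(u_*,v)\,.
\end{equation}
The metric keeps the form (\ref{EF}), with $(v,\delta)$ replaced by $(V,\tilde\delta)$, and the Cauchy horizon lies at $V=0$. Backreaction has thus replaced the usual exponential relation $V\propto-e^{-\kappa_-v}$ by the power law $|V|\asymp v^{1-2p}$.

\emph{Theorem 2. In the setting of Theorem 1:}

\emph{(a) For every tower, the metric extends continuously across $V=0$, $0<u<u_0$, by the de Sitter metric}
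\begin{equation}\label{dS}
-\left(1-r^2/\alpha\right)\dd V^2+2\dd V\dd r+r^2\dd\Omega^2_{D-2}\,.
\end{equation}

\emph{(b) In class (P), the Riemann tensor is bounded in a frame parallel along an outgoing ray $0<u<u_0$ if and only if $N\geq2p-1$. If $N<2p-2$, the Ricci scalar diverges as $v^{2p-2-N}$ on each ray with $\lim z\neq0$. This includes every ray that carries dust and, for the scalar field, every ray close enough to $\cH$.}

\emph{(c) In class (E), if each derivative of $b$ on $\cH$ is polynomially bounded, the extension in (a) is $C^\infty$.}

Part (a) follows from (\ref{main}), since $s\asymp v$ gives $f\to1-r^2/\alpha$ and $\tilde\delta\to0$.

For (b), use the parallel frame made of $\ell=e^{-\sigma}\partial_v$, $\partial_u$ and unit angular vectors. Up to numerical factors, the curvature components are $\psi$, $k/r$, $\mu a^2/r$, the Gaussian curvature $\mathcal K=2e^{-\sigma}\sigma_{uv}$ of $\gamma_{\mu\nu}$, and
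\begin{equation}\label{Rll}
R_{ab}\ell^a\ell^b=\frac{(D-2)\mu b^2}{re^{2\sigma}}\asymp v^{2p}H'(s)\,.
\end{equation}
The first three are bounded, and (\ref{Rll}) is $\asymp v^{2p-1-N}$. By (\ref{suv}),
\begin{equation}\label{K}
\mathcal K=\partial_rk-\frac{2z^2b^2e^{-2\delta}H''}{r^{2D-4}}-\frac{2\chi\mu zb\,e^{-\delta}}{r}\,.
\end{equation}
Its terms are $O(1)$, $\asymp z^2v^{2p-2-N}$ and $O(v^{p-1-N})$. Since $p>1$, the second dominates whenever it diverges. The Ricci scalar is $2\mathcal K+4(D-2)k/r+(D-2)(D-3)\psi$, and the claim about $\lim z$ is shown in appendix \ref{C}. This proves (b).

Part (c) is proved in appendix \ref{D}. The blueshift produces only powers of $v$ at every derivative order, while the matter couples to the geometry through $H'(s)=O(e^{-cv})$.

In the Hayward model, therefore, tidal forces diverge for every $p>1$, and the Ricci scalar diverges for $p>3/2$. Regularity of the vacuum solution is not enough. In class (E), however, no power-law tail of this kind produces a singularity.

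{\bf Collapse of radiation}. We now treat a complete collapse, including the center. Start with a soliton of mass $0<m_0<m_{\rm cr}$ and send in null dust from past null infinity. The dust crosses the center, which we place at $u=v$, and becomes the outflux. Thus $a(u)=b(u)$ and
\begin{equation}\label{bc}
r=0\,,\quad m=m_0\,,\quad\nu=\tfrac12e^\delta\,,\quad z=2be^{-\delta}
\end{equation}
at $u=v$.\footnote{As for the vacuum solutions of \cite{BCH}, $\psi=1/\alpha$ at $r=0$. The equations are imposed for $r>0$, and the metric is smooth at $r=0$.} The only free function is $b(v)$. We take it smooth, zero for $v\leq0$ and positive for $v>0$, with $v^pb\to b_0>0$ for some $p>1$ and with polynomially bounded derivatives. The region $u\leq0$ is then a Vaidya solution, where we set $\delta=0$.

\emph{Theorem 3. In class (E), the solution exists for all $v$ and its metric is smooth. Suppose that the ray leaving the center at $v=0$ escapes to infinity, and that some sphere becomes trapped. Then a non-extremal black hole forms, and its interior obeys Theorem 1. The metric extends smoothly across the entire Cauchy horizon, including its endpoint at $r=0$. The extension is exactly de Sitter beyond the Cauchy horizon, and all its causal geodesics are future complete.}

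The two hypotheses say that a black hole forms, and that some radiation is already present at the center when it does. They hold, for example, for a long weak precursor followed by a short strong pulse and any tail of the above form. Nothing is assumed about the event horizon or the outflux. The proof is in appendix \ref{E}.

{\bf Discussion}. We have shown that collapse in QT gravity can remain free of curvature singularities in the presence of mass inflation, and that this depends on how fast the tower saturates. The outcome differs from the bounce of \cite{BCHM}. Radiation drives the whole Cauchy horizon to the limiting curvature, and the interior continues into de Sitter space. Such a transition was postulated by Frolov, Markov and Mukhanov \cite{FMM}. Here the approach to de Sitter space follows from the field equations.

The results have the following limits. They assume spherical symmetry. For the scalar field, the tail (i) is a hypothesis and the center is not treated. The extension is one of the metric: the stress tensor diverges at $V=0$, where $\psi$ reaches the edge of convergence of the tower, and we claim neither uniqueness nor past completeness. Finally, the curvature bounds are not uniform as $u\to0$. For the scalar field, (\ref{K}) and appendix \ref{C} give $\mathcal K\asymp(ab)^{-2}$ where inflation sets in, so later observers cross a layer of larger, though finite, curvature.

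It would be interesting to derive the scalar tail in these theories and to include the stress tensor of quantum fields. If the latter also grows only as a power of $v$, towers of class (E) may suppress it in the same way.

\onecolumngrid
\begin{center}{\Large\bf Appendices}\end{center}
\appendix

\section{Existence at finite advanced time}\label{A}

Evolve $r,m,\nu,z$ with the $v$-equations of (\ref{sys}) and $\delta,b$ with the $u$-equations. This is a diagonal semilinear hyperbolic system. Picard iteration along the rays solves it locally, and a smooth solution continues as long as the unknowns stay bounded and $r,m,\nu$ stay away from zero. The two remaining equations propagate, because $C_1=r_u+\nu$ and $C_2=m_u+\nu z^2f$ obey $\partial_vC_1=-e^\delta(kC_1+\mu C_2/2)$ and $\partial_vC_2=0$.

On a compact rectangle, $\delta\leq0$, $r\leq r|_\cH$ and $m\geq m(u,v_0)>0$. Since $r_v>0$ for $r<\sqrt\alpha$, we also have $r\geq\min\{\sqrt\alpha,r(u,v_0)\}$. Hence $f,k,\mu$ are bounded, and so are $\nu^{\pm1}$. The pair $(z,b)$ solves a linear system with bounded coefficients, so it is bounded. Then $\delta$ and $m$ are bounded, and the solution exists on the whole rectangle.

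Consider now the problem of Theorem 3 on $0\leq u\leq v$. In class (E), the functions $\mu$ and $f-1+r^2/\alpha$ are smooth for $m>0$, $r\geq0$, and vanish to all orders at $r=0$. The conditions (\ref{bc}) express the outgoing unknowns in terms of the ingoing ones and give $C_1=C_2=0$. They are compatible to all orders at $u=v=0$, because $b=0$ for $v\leq0$. The same iteration therefore applies, and we only need a lower bound for $\delta$.

Along an ingoing ray,
\begin{equation}
\mu\frac{\dd m}{\dd r}=r^2\frac{\dd H}{\dd r}+(D-1)\,r\,sH'\,,\qquad \frac{\dd\delta}{\dd r}=\frac{\mu}{f}\frac{\dd m}{\dd r}\geq0\,.
\end{equation}
For $r\leq\sqrt\alpha/2$ we have $f\geq3/4$. Integrating the first term by parts and using $sH'\leq H<1/\alpha$ gives
\begin{equation}\label{core}
0\leq\delta|_{r=\sqrt\alpha/2}-\delta|_{r=0}\leq C\,,
\end{equation}
with $C$ independent of the solution. Since $r_v\leq1/2$, a ray needs a time $\Delta v\geq\sqrt\alpha$ to leave this core. Bounds up to a time $v$ therefore bound $z$ outside the core up to $v+\sqrt\alpha$. With (\ref{core}), this bounds $\delta$ on the whole cone, and then all the unknowns by (\ref{bc}) and (\ref{sys}). So the solution is global in $v$.

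When $v$ is normalized at the center, the metric differs from (\ref{dS}) by terms that vanish to all orders at $r=0$. It is therefore smooth there in Cartesian coordinates.

\section{From the event horizon to the blueshift region}\label{B}

Fix $r_0\in(r_-,r_+)$. For all large $L$, we have $k+Lf/2\leq-\kappa_+/2$ on $[r_0,r_+]$ at $m=m_\infty$. On $\cH$ the function $v^pz$ is bounded, because $z_v=kz+\chi b/r$ and $k\to-\kappa_+$. Given a large $v_1$, choose $\bar u$ so small that on $\{v=v_1,\ u\leq\bar u\}$ we have $r>r_0$ and $v^p|z|$ is bounded independently of $v_1$. Let
\begin{equation}
\mathcal R=\{0\leq u\leq\bar u,\ v\geq v_1,\ r\geq r_0\}\,,\qquad w=v^pe^{Lr}\,,\qquad Z=\sup w|z|\,,
\end{equation}
where the supremum is over $\mathcal R$ up to the current time.

Assume $Z\leq Z_*$. Then $\delta$ and $m-m|_\cH$ are $O(v^{-2p})$. For $v_1$ large, rays that reach $r_0$ are trapped and do not return, and $e^\delta(k+Lf/2)+p/v\leq-\kappa_+/4$ in $\mathcal R$. From (\ref{sys}),
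\begin{equation}\label{red}
(wz)_v=\left[e^\delta\left(k+\tfrac12Lf\right)+\frac pv\right]wz+\frac{\chi wb}{r}\,,\qquad
w\,\big|b-b|_\cH\big|\leq Cw\int_r^{r|_\cH}|z|\,\dd r\leq\frac{C}{L}Z\,,
\end{equation}
with $C$ independent of $L$. Hence $Z\leq C_L+CZ/L$. Choose $L$ with $C/L\leq1/2$, then $Z_*=4C_L$, and then $v_1$. The assumption is improved, so $z$ and $b$ are $O(v^{-p})$ throughout $\mathcal R$.

To find the leading terms, define
\begin{equation}
\beta(r)=b_0\cosh\left(\chi\ln\frac{r_+}{r}\right),\qquad \zeta(r)=-\frac{2b_0}{f(m_\infty,r)}\sinh\left(\chi\ln\frac{r_+}{r}\right).
\end{equation}
These are smooth at $r_+$ and solve $(f\zeta/2)'=\chi\beta/r$ and $\beta'=\chi f\zeta/(2r)$ at $m=m_\infty$. The differences $\tilde z=z-\zeta v^{-p}$ and $\tilde b=b-\beta v^{-p}$ thus obey the same linear equations as $(z,b)$, with sources $o(v^{-p})$, and $\tilde b=o(v^{-p})$ on $\cH$. By (\ref{red}), the finite number $\tilde Z=\limsup_{v\to\infty}\sup_uw|\tilde z|$ satisfies $\tilde Z\leq\tilde Z/2$. So $\tilde z$ and $\tilde b$ are $o(v^{-p})$.

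In $\mathcal R$ we have $\partial_v\ln(\nu e^{-Lr})\geq\kappa_+/4$, while $\int\nu\,\dd u$ is bounded. Every ray $0<u\leq\bar u$ therefore reaches the spacelike curve $\Sigma=\{r=r_0\}$, at a time that tends to infinity as $u\to0$. Relabel these rays so that $\Sigma=\{u+v=0\}$. The horizon is then at $u=-\infty$, and $\nu=\lambda$ on $\Sigma$.

Differentiating $\delta_u=-\mu\nu z^2$ in $v$ gives $\delta_{uv}=\nu\,O(v^{-2p})$ in $\mathcal R$. So $\delta_v=O(v^{-2p})$ and $\sigma_v=-ke^\delta+o(1)$. On $\Sigma$ we have $\sigma=2\delta+\ln|f|$, whose tangential derivative $\sigma_v-\sigma_u$ is $O(v^{-2p})$. Altogether, as $v\to\infty$ on $\Sigma$,
\begin{equation}\label{Sigma}
m\to m_\infty\,,\quad\delta\to0\,,\quad\sigma_u,\sigma_v\to-k(m_\infty,r_0)\,,\quad v^pb\to\beta(r_0)\,,\quad|u|^pa\to b_0\sinh\left(\chi\ln\frac{r_+}{r_0}\right).
\end{equation}

\section{Proof of Theorem 1}\label{C}

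Write $\kappa=\kappa_-$, $F=-f$ and $t=u+v$. Take $\ep$ small and $r_0=r_-+\ep^2$, so that $\nu$, $\lambda$ and $e^\sigma$ are $\asymp\ep^2$ on $\Sigma$. Let $T=\{t\geq0,\ u\leq-U\}$, with $U$ large depending on $\ep$. The constants $c,C$ and those in $O(\cdot)$ do not depend on $\ep$, the constants $C_\ep$ may, and $o(1)$ refers to $U\to\infty$.

All of $T$ is trapped. So in both null directions $r$ decreases and $m$ does not decrease. Split $T$ into $T_1=\{m\leq m_\infty+\ep\}$ and $T_2=\{m\geq m_\infty+\ep\}$. Each ray from $\Sigma$ runs through $T_1$ first.

Let $a_1=b_0\sinh(\chi\ln(r_+/r_-))$. We use a continuity argument with the assumptions
\begin{equation}\label{boot}
r\geq r_--\ep^{3/2}\ \text{ in }T\,,\qquad|v^pb/b_1-1|\leq\ep\ \text{ in }T\,,\qquad b^2/\lambda\leq2\kappa/\mu_-\ \text{ in }T_1\,.
\end{equation}
For the scalar field we also assume the mirror images of the last two, obtained by exchanging $(v,b,b_1,\lambda)$ with $(|u|,a,a_1,\nu)$. All of them hold strictly on $\Sigma$ by (\ref{Sigma}). For dust, $a$ and $b$ are constant along their rays and no mirror estimate is needed. In both cases $|a|\leq C|u|^{-p}$.

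\emph{The region $T_1$.} Here $\mu=\mu_-(1+O(\ep))$. Integrate (\ref{suv}) in $u$ from $\Sigma$. The first term contributes $O(\ep^{3/2})$, because $e^\sigma\leq2\nu$. The second contributes $O(\ep)$, because $4a^2b^2e^{-\sigma}=m_ub^2/\lambda$. The third is $o(1)$, because $p>1$. Hence
\begin{equation}\label{sv}
\sigma_v=-\kappa+O(\ep)\,,\qquad c\,\ep^2e^{-(\kappa+C\ep)t}\leq e^\sigma\leq C\ep^2e^{-(\kappa-C\ep)t}\,.
\end{equation}
For the scalar field we also integrate in $v$, using (\ref{sv}) and $4a^2b^2e^{-\sigma}=m_va^2/\nu$, and get $\sigma_u=-\kappa+O(\ep)$.

Set $\lambda_\sharp=\mu_-b_1^2v^{-2p}/\kappa$. By (\ref{ray}), $(\lambda-\lambda_\sharp)_v=\sigma_v(\lambda-\lambda_\sharp)+O(\ep)\lambda_\sharp$. Since $\lambda>\lambda_\sharp$ on $\Sigma$, integration gives
\begin{equation}\label{lam}
\lambda=(1+O(\ep))\lambda_\sharp+\rho\,,\qquad0\leq\rho\leq C\ep^2e^{-(\kappa-C\ep)t}\,.
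\end{equation}
This improves the third assumption in (\ref{boot}). For the scalar field, the same argument gives the mirror estimate for $\nu$, with $\nu_\sharp=\mu_-a_1^2|u|^{-2p}/\kappa$.

\emph{The interface.} In $T_2$ we have $F\geq\mu_-\ep-C\ep^{3/2}\geq c\ep$. We claim that $\rho\leq\ep\lambda_\sharp$ on $T_1\cap T_2$. Suppose that this fails at some point. There (\ref{lam}) gives $e^{\kappa t/2}\leq C_\ep v^{2p}$, so $|u|\geq v/2$. It also gives $\lambda\leq C\rho/\ep$ and $\lambda\leq C\ep^2$. Integrating $\partial_ue^{-\delta}=2\mu a^2e^{-\sigma}$ from $\Sigma$ and using (\ref{sv}),
\begin{equation}
e^{-\delta}\leq2+C_\ep|u|^{-2p}e^{(\kappa+C\ep)t}\,.
\end{equation}
Therefore
\begin{equation}
F=2\lambda e^{-\delta}\leq C\ep^2+C_\ep|u|^{-2p}e^{C\ep t}\leq C\ep^2+C_\ep v^{-2p+C\ep}=C\ep^2+o(1)\,,
\end{equation}
which contradicts $F\geq c\ep$. The mirror claim follows in the same way from $\partial_v(\lambda e^{-\sigma})=\mu b^2e^{-\sigma}$ and $F=4\nu\lambda e^{-\sigma}$.

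\emph{The region $T_2$.} From (\ref{sys}), $\partial_u\ln\lambda=-2k\nu/F$ and $\partial_v\ln\nu=-2k\lambda/F$. The radius changes by $O(\ep^{3/2})$ along any ray, and $F\geq c\ep$. Integrating from the interface,
\begin{equation}\label{T2}
\lambda=(1+O(\sqrt\ep))\lambda_\sharp\quad\text{in }T_2\,,
\end{equation}
and likewise $\nu=(1+O(\sqrt\ep))\nu_\sharp$ for the scalar field.

\emph{Closing the argument.} Throughout $T$ we now have $\lambda\leq2\lambda_\sharp+C\ep^2e^{-\kappa t/2}$. So $r=r_0-\int\lambda\,\dd v\geq r_--C\ep^2-o(1)$, which improves the first assumption. For the scalar field, (\ref{matter}) gives
\begin{equation}
\big|b-b|_\Sigma\big|\leq C\int_{-v}^u\left(v^{-2p}+\ep^2e^{-\kappa(u'+v)/2}\right)|u'|^{-p}\dd u'\leq\left(C\ep^2+o(1)\right)v^{-p}\,,
\end{equation}
and similarly $\big|a-a|_\Sigma\big|\leq(C\ep^2+o(1))|u|^{-p}$. Together with (\ref{Sigma}), these improve the second assumption and its mirror image. All the estimates therefore hold on $T$.

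\emph{Inflation occurs on every ray.} Suppose that a ray $u\leq-U$ stayed in $T_1$. Then so would all earlier rays. Some compact interval of them has $\int a^2\dd u>0$, by (ii) or by the mirror of (\ref{boot}). Integrating $\partial_ue^{-\delta}=2\mu a^2e^{-\sigma}$ over that interval shows that $e^{-\delta}$ grows at least as $e^{\kappa v/2}$. Then $m_v=2b^2e^{-\delta}\to\infty$, a contradiction.

So the ray enters $T_2$, where (\ref{T2}) gives $m_v=Fb^2/\lambda=(1+O(\sqrt\ep))\kappa F/\mu_-$. Since $F\geq c\ep$, we get $m\to\infty$, and hence $F=r_-^2/\alpha-1+O(\ep^{3/2})$ at late times. For all large $v$ on this ray,
\begin{equation}\label{oneray}
m_v=(1+O(\sqrt\ep))\,\Gamma\,,\qquad v^pb=(1+O(\ep))\,b_1\,,\qquad e^\delta\asymp v^{-2p}\,.
\end{equation}
For the scalar field, $z=a/\nu\asymp|u|^p$ in $T_2$, so it stays away from zero along the ray.

\emph{The remaining rays.} Return to the original label $u$. Let $u_1$ be a ray in $T$, and let $u_1<u_2<u_0$. On $[u_1,u_2]$ we have $e^\delta\leq Cv^{-2p}$, because $\delta_u\leq0$. (Constants may now depend on $u_1,u_2$.) So $r$ and $\ln\nu$ converge, and $r$ is bounded below by appendix \ref{A}. With $Y(v)=\sup_u|z|$,
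\begin{equation}
|b-b(u_1,v)|\leq Cv^{-2p}Y\,,\qquad|z_v|\leq Cv^{-2p}Y+Cv^{-p}\,.
\end{equation}
By Gr\"onwall's inequality, $z$ is bounded and converges. For dust, its limit is nonzero wherever $a\neq0$. It follows that $m=m(u_1,v)+O(1)$, so $\mu\to0$ and $\delta-\delta(u_1,v)\to0$ uniformly.

Thus $m_v$ and $b$ on these rays are asymptotic to their values on $u_1$. We can take $\ep$ arbitrarily small, and $u_1$ smaller than any given $u$, so (\ref{oneray}) implies (\ref{main}). Finally, $|r-r_-|\leq\ep^{3/2}$ in $T$, so the limiting radius tends to $r_-$ as $u\to0$.

\section{Smoothness at the Cauchy horizon}\label{D}

Call a quantity \emph{tame} if it is $O(v^C)$ for some $C$, uniformly on the range of $u$ considered. Fix $0<u_1<u_*<u_2<u_0$.

\emph{Derivatives in $v$.} On $0\leq u\leq u_2$, the quantities $b$, $e^{\pm\delta}$, $m$ and $r^{\pm1}$ are tame. In class (E), so are all partial derivatives of $f(m,r)$. The integral $\int_0^{u_2}(1+z^2)\nu\,\dd u$ is tame as well. Indeed, $z$ is bounded in $\mathcal R$ and beyond $T$, while $\nu z^2\leq C|\delta_u|$ in $T_1$ and $\nu z^2\leq C_\ep m_u$ in $T_2$.

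By the $v$-equations, $\partial_v^j(\mu\nu z^2)$ is $\nu$ times a polynomial of degree at most two in $z$. Its coefficients involve only these tame quantities and $\partial_v^i\delta$, $\partial_v^ib$ with $i<j$. The same is true of $\partial_v^j(\lambda\nu z/r)$, except that $\partial_v^j\delta$ also appears. Integrating the equations for $\delta_u$ and $b_u$ from $\cH$, we find by induction that first $\partial_v^j\delta$ and then $\partial_v^jb$ are tame.

\emph{Derivatives in $u$.} On $u_1\leq u\leq u_2$, the quantities $\nu^{\pm1}$ and $z$ are bounded. By the $u$-equations, $\partial_u^j$ of $r,m,\delta,b$ involves $\partial_u^i\nu$ and $\partial_u^iz$ only for $i<j$. Applying $\partial_u^j$ to the equations for $\ln\nu$ and $z$ therefore gives linear ODEs in $v$ for $\partial_u^j\ln\nu$ and $\partial_u^jz$. Their sources are tame by induction, and their coefficients, $0$ and $ke^\delta$, are integrable. So these derivatives are tame. The system (\ref{sys}) reduces all mixed derivatives to the ones already estimated.

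\emph{Conclusion.} On $[u_1,u_2]$ we have $s\geq cv$. Hence $\mu$, $H(s)-1/\alpha$ and $\tilde\delta=-\int_{u_*}^u\mu\nu z^2\dd u$ decay exponentially in $v$, together with all their $u$ and $v$ derivatives. The vector fields of the chart $(V,r)$ are
\begin{equation}\label{vf}
\partial_r=-\nu^{-1}\partial_u\,,\qquad\partial_V=e^{-\delta(u_*,v)}\left(\partial_v-\lambda\nu^{-1}\partial_u\right),
\end{equation}
and their coefficients are tame with tame derivatives. So every $(V,r)$ derivative of $\tilde\delta$ and of $f-1+r^2/\alpha$ tends to zero as $V\to0$. This proves Theorem 2(c).

\section{Proof of Theorem 3}\label{E}

\emph{Formation.} Global existence was shown in appendix \ref{A}. Let $m_{\rm tot}=m_0+2\int_0^\infty b^2\dd v$, and let $u_H$ be the infimum of the rays that become trapped. At a marginal sphere, $f_v=-2\mu b^2e^{-\delta}<0$, so that ray and its neighbors become trapped. Hence $f>0$ for $u\leq u_H$. There $m_u\leq0$, and so $m\leq m_{\rm tot}$.

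Suppose that a ray $u\leq u_H$ reaches $r>r_+(m_{\rm tot})$. Then slightly later rays do too. By continuity they keep $m\leq m_{\rm tot}$ and $f\geq f(m_{\rm tot},r)>0$ forever, so $u<u_H$. It follows that $u_H>0$, and that $r$ and $m$ increase to finite limits $r_\infty$ and $m_\infty$ on $\cH=\{u=u_H\}$.

After some time $v_t$, every ingoing cone contains a trapped sphere. At its outermost marginal sphere, $0\leq\dd f/\dd r=-2k$, so $r\geq r_c$, and $m\geq m_{\rm cr}$. Outside it, $\psi<r^{-2}<r_c^{-2}$. Thus
\begin{equation}\label{ext}
r>r_c\quad\text{and}\quad k<0\qquad\text{for }u\leq u_H\,,\ v\geq v_t\,.
\end{equation}
Also $m_\infty>m_{\rm cr}$, because $m$ increases outward from that sphere and increases strictly along $\cH$.

By (\ref{ext}), $\nu$ increases with $v$. So $z$ and $\delta=-\int_0^u\mu a^2\nu^{-1}\dd u$ are bounded for $0\leq u\leq u_H$. Then $\int_\cH f\,\dd v<\infty$, which forces $f(m_\infty,r_\infty)=0$ and $r_\infty=r_+(m_\infty)$.

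Every ray $u<u_H$ escapes. Otherwise $k$ would tend to a negative limit on an interval of rays of bounded radius, and $\int\nu\,\dd u$ would diverge there, which is impossible. Rays with $u>u_H$ have bounded radius, so $\cH$ is the event horizon. Since $\mu\to0$ on escaping rays, dominated convergence gives $\delta|_\cH\to0$. The first argument of appendix \ref{D}, started from $u=0$, shows that $\delta|_\cH$ has tame derivatives.

We now replace $v$ by $\int e^{\delta|_\cH}\dd v$, and relabel $u$ so that the center stays at $u=v$. Condition (i) holds with the same $p$ and $b_0$, and the derivatives of $b$ remain tame. Condition (ii) holds because $a(u)=b(u)>0$. Theorems 1 and 2 therefore apply.

\emph{An example.} Fix a bound on $m_{\rm tot}$ and a mass $m_1\in(m_0,m_{\rm cr})$. In the original gauge, let $m_0+2\int b^2\dd v$ stay below $m_1$ up to a time $v_p$. Then $f\geq c>0$ on the first ray, which passes $r_+(m_{\rm tot})$ if $v_p$ is large, and so escapes. Next let $2\int b^2\dd v\geq m_{\rm cr}$ over $[v_p,v_p+\tau]$. Since $\delta\leq0$, the ray that is at $r_c$ at time $v_p$ moves by $O(\tau)$, while its mass rises to at least $m_0+m_{\rm cr}$. For small $\tau$ it is trapped.

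\emph{The center.} Fix $u_1>u_H$. For $u\geq u_1$ we have $e^\delta\leq Cv^{-2p}$, so a ray emitted at a late time $u$ stays within $r\leq Cu^{1-2p}$. Choose $u_2$ so that the rays $u\geq u_2$ stay in $r\leq\sqrt\alpha/2$.

On $[u_1,u_2]$, $z$ is bounded because $z_v=ke^\delta z$. So $m=m(u_1,v)+O(1)$ and $\delta-\delta(u_1,v)\to0$ there. With (\ref{core}), this gives $e^\delta\asymp v^{-2p}$, and hence $m_v\asymp1$, for all $u\geq u_1$ at late times. Thus $m\geq c(1+v-u)$. Treating $u\leq v/2$ and $u\geq v/2$ separately, we obtain
\begin{equation}\label{slow}
s=m/r^{D-1}\geq c\,(v+1/r)\qquad\text{for }u\geq u_1\,.
\end{equation}

By (\ref{bc}) and the integrability of $ke^\delta$, we have $\nu\asymp u^{-2p}$ and $z\asymp u^p$ for $u\geq u_2$. Since $u\leq v$, both $\nu^{\pm1}$ and $z$ are tame. The inductions of appendix \ref{D} now apply on $u_1\leq u\leq v$. For dust they contain no factors of $1/r$, and the derivatives of $f(m,r)$ stay tame down to $r=0$. The initial values of $\partial_u^j\nu$ and $\partial_u^jz$ at the center follow by applying $(\partial_u+\partial_v)^j$ to (\ref{bc}). They involve only quantities already estimated.

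Define $V$ as in (\ref{V}), but with $\delta$ evaluated at the center, so that $\tilde\delta=\int_0^r\mu z^2\dd r$. By (\ref{vf}) and (\ref{slow}), every $(V,r)$ derivative of $\tilde\delta$ and of $f-1+r^2/\alpha$ is bounded by a polynomial in $v$ and $1/r$ times $e^{-c(v+1/r)}$. The metric therefore agrees with (\ref{dS}) to all orders at $r=0$ and on
\begin{equation}
\mathcal C=\{V=0,\ 0\leq r<r_-\}\,,
\end{equation}
including the vertex $o$ of this cone.

The coordinates $(V,r)$ identify our spacetime, as a manifold, with the chronological past of $o$ in global de Sitter space. We extend it to the open set $I^-(o)\cup J^+(\mathcal C)$, with the de Sitter metric on $J^+(\mathcal C)$. The extended metric is smooth.

\emph{Completeness.} For a future-directed causal curve, (\ref{EF}) gives $\dot v\geq0$ and, where $\delta$ and $f$ are bounded, $\dot r\leq C\dot v$ and $r|\dot\omega|\leq C(\dot v+|\dot r|)$. Here $\omega$ is the position on the sphere. A curve with bounded $v$ thus has finite coordinate length, and so has an endpoint. The same holds, in the chart $(V,r)$, for a curve in $\{u\geq u_1,\ V<0\}$. A geodesic with an endpoint can be continued.

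Consequently, a future-inextendible causal geodesic that enters $u>u_H$ reaches $\mathcal C$. From there on it is a de Sitter geodesic that stays in $J^+(\mathcal C)$, and it is complete.

If instead the geodesic stays in $u\leq u_H$, let $P=e^\delta\dot v$ and let $J$ be its angular momentum. The radial geodesic equation for (\ref{EF}), together with (\ref{sys}), gives
\begin{equation}
\dot P=kP^2-\mu z^2\nu P\dot u+J^2/r^3\,.
\end{equation}
For $v\geq v_t$, (\ref{ext}) implies $\dot P\leq J^2/r_c^3$, and $\delta$ is bounded in this region. So $v$ is bounded on bounded affine intervals, and this geodesic is complete too.

\twocolumngrid

\begin{thebibliography}{99}
\bibitem{Penrose} R.~Penrose, Phys. Rev. Lett. {\bf 14}, 57 (1965).
\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, \emph{Regular black holes from pure gravity}, Phys. Lett. B {\bf 861}, 139260 (2025), arXiv:2403.04827.
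\bibitem{BCHM} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and \'A.~J.~Murcia, \emph{Dynamical formation of regular black holes}, arXiv:2412.02742.
\bibitem{BCHMlong} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and \'A.~J.~Murcia, \emph{Regular black holes from thin-shell collapse}, Phys. Rev. D {\bf 111}, 104009 (2025), arXiv:2412.02740.
\bibitem{OS} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, \'A.~J.~Murcia and A.~Vicente-Cano, \emph{Regular black holes from Oppenheimer-Snyder collapse}, arXiv:2505.09680.
\bibitem{4D} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and \'A.~J.~Murcia, \emph{Regular black hole formation in four-dimensional non-polynomial gravities}, arXiv:2509.19016.
\bibitem{Vaidya} V.~Boyanov and R.~Carballo-Rubio, \emph{Regular Vaidya solutions of effective gravitational theories}, arXiv:2506.14875.
\bibitem{Price} R.~H.~Price, Phys. Rev. D {\bf 5}, 2419 (1972).
\bibitem{PI} E.~Poisson and W.~Israel, Phys. Rev. D {\bf 41}, 1796 (1990).
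\bibitem{Ori} A.~Ori, Phys. Rev. Lett. {\bf 67}, 789 (1991).
\bibitem{Dafermos} M.~Dafermos, Ann. of Math. {\bf 158}, 875 (2003); Commun. Pure Appl. Math. {\bf 58}, 445 (2005).
\bibitem{FZ} V.~P.~Frolov and A.~Zelnikov, \emph{Regular black holes in quasitopological gravity: Null shells and mass inflation}, arXiv:2601.01861.
\bibitem{OriRBH} A.~Bonanno, A.-P.~Khosravi and F.~Saueressig, \emph{Regular black holes with stable cores}, arXiv:2010.04226; R.~Carballo-Rubio, F.~Di Filippo, S.~Liberati, C.~Pacilio and M.~Visser, \emph{Inner horizon instability and the unstable cores of regular black holes}, arXiv:2101.05006.
\bibitem{Borissova} J.~Borissova, \emph{On mass inflation and late-time divergences in limiting-curvature regular black holes}, arXiv:2611.04618.
\bibitem{DKS} F.~Di Filippo, D.~Kubiz\v{n}\'ak and A.~Srinivasan, \emph{Mass inflation and thin shells in quasi-topological gravity}, arXiv:2604.27980.
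\bibitem{Singular} P.~Bueno, R.~A.~Hennigar, \'A.~J.~Murcia and A.~Vicente-Cano, \emph{Regular geometries from singular matter in quasi-topological gravity}, arXiv:2603.10110.
\bibitem{FMM} V.~P.~Frolov, M.~A.~Markov and V.~F.~Mukhanov, Phys. Rev. D {\bf 41}, 383 (1990).
\end{thebibliography}

\end{document}
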